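\documentclass{amsart}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\id}{\mathit{id}}
\newcommand{\pfun}{\mathrel{\to?}}
\newcommand{\parr}{\rightharpoonup}

\begin{document}

\title{Inductive and Coinductive Types as Retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short equational proof of Schr\"oder's theorem that
  partial cartesian closed categories with equality, finite
  coproducts, and a natural numbers object have initial algebras for
  polynomial functors and final coalgebras for extended polynomial
  functors. Both are obtained by splitting an idempotent. The proof
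  needs no lists, partial functions, or quantifiers, and it applies to
  every cartesian closed category with finite coproducts and a natural
  numbers object in which idempotents split. Coproducts are not
  required to be disjoint.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent In higher order logic, inductive datatypes and coinductive
process types need not be postulated, since they can be constructed
from the natural numbers~\cite{Paulson97,BerghoferWenzel99}.
Schr\"oder~\cite[Sect.~5]{Schroder08} has shown that for a wide range
of signatures this remains true in the logic of \textsc{HasCasl},
which lacks unique choice. In categorical terms, his theorem provides
initial algebras for polynomial functors, and final coalgebras for
polynomial functors with arbitrary constant exponents, in every
partial cartesian closed category with equality, finite coproducts,
and a natural numbers object (nno). This covers all quasitoposes with
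nno. The related theorems of Santocanale~\cite{Santocanale03} and of
van den Berg and De Marchi~\cite{BergDeMarchi07} concern final
coalgebras and assume that coproducts are disjoint, which in a
quasitopos they need not be.

These proofs start from a large type of trees and select the
well-formed ones by a predicate. One then has to check that the
structure map respects the predicate, that the mediating morphisms are
well defined, and that they are unique. Here, we show that one never
has to say which trees are well formed. It suffices to find a
coalgebra $Z$ together with homomorphisms $X\to Z$ that are natural in
the coalgebra $X$. The component at $Z$ itself is then an idempotent
whose splitting is a final coalgebra, and dually for algebras. This
principle is well known; in particular, Shulman~\cite{Shulman18} has
applied it to impredicative encodings of inductive types. Our
contribution is to meet its hypothesis using only simple types and one
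iteration over the natural numbers for each half of the theorem. For
process types, we run a coalgebra as an automaton that ignores
unsuitable inputs. For datatypes, we evaluate a possibly infinite tree
for a given number of steps, and use idle steps to bring the arguments
of a constructor to the same step count.

We fix the categorical setting in Sect.~\ref{sec:setting} and prove
the splitting principle in Sect.~\ref{sec:split}.
Sect.~\ref{sec:main} contains the theorem and its proof, followed by a
comparison with the earlier constructions.

\section{The Categorical Setting}\label{sec:setting}

\subsection{Partial cartesian closed categories}

Let $\BC$ be a category with finite products. Let $\mathcal M$ be a
class of monomorphisms that contains the identities and is closed
under composition, such that pullbacks of $\mathcal M$-morphisms along
arbitrary morphisms exist and belong to $\mathcal M$. A \emph{partial
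morphism} $X\parr Y$ is an isomorphism class of spans
$(m:D\to X,\,f:D\to Y)$ with $m\in\mathcal M$. One calls $\BC$ a
\emph{partial cartesian closed category (pccc)} if for all $A,B$ there
is an object $A\pfun B$ such that morphisms $X\to(A\pfun B)$
correspond bijectively, and naturally in $X$, to partial morphisms
$X\times A\parr B$. It is a pccc \emph{with equality} if moreover
$\mathcal M$ contains the diagonals $A\to A\times A$.

We need only a small part of this structure. Recall that an idempotent
$p:Z\to Z$ \emph{splits} if there are $r:Z\to T$ and $j:T\to Z$ with
$j\circ r=p$ and $r\circ j=\id$.

\begin{lem}\label{lem:pccc}
  A pccc with equality is cartesian closed, and its idempotents split.
\end{lem}
\begin{proof}
  Equalisers exist, as pullbacks of diagonals, and an idempotent $p$
  splits through the equaliser of $p$ and $\id$. A partial morphism
  $(m,f):X\times A\parr B$ is total, i.e.\ $m$ is invertible, iff the
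  partial morphisms $(m,!)$ and $(\id,!)$ into $1$ coincide. The
  assignments $(m,f)\mapsto(m,!)$ and $(m,f)\mapsto(\id,!)$ are
  natural in $X$, so by the Yoneda lemma they are induced by two
  morphisms $(A\pfun B)\to(A\pfun 1)$. The equaliser of these is an
  exponential $B^A$.
\end{proof}

\subsection{The internal language}\label{sec:lang}

In a cartesian closed category with finite coproducts and an nno
$(N,0,\mi{suc})$, we denote morphisms by terms of the simply typed
$\lambda$-calculus~\cite{LambekScott86}, writing $n+1$ for
$\mi{suc}\,n$. Besides the laws of products and function types, we use
two principles.

\emph{Case distinction.} The functors $\Gamma\times-$ are left
adjoints and hence preserve coproducts. Thus a term in a variable
$v:\sum_iX_i$ may be defined, and an equation between such terms may
be checked, by treating the cases $v=\inj_i\,x$ separately, whatever
other variables are present. This does not require disjointness of
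coproducts. By Lambek's lemma, which says that the structure map of an
initial algebra or a final coalgebra is invertible, we may also
distinguish the cases $0$ and $n+1$ for a variable of type $N$.

\emph{Iteration.} For $y:1\to Y$ and $\Phi:Y\to Y$, there is a unique
morphism $N\to Y$, written $n\mapsto g_n$, such that $g_0=y$ and
$g_{n+1}=\Phi\,g_n$. This is the definition of an nno. Note that the
subscript $n$ is a variable of type $N$. We accommodate further
variables by taking $Y$ to be a function type.

For example, iteration defines addition by $m+0=m$ and
$m+\mi{suc}\,n=\mi{suc}\,(m+n)$, and this makes $N$ a commutative
monoid. Indeed, uniqueness of iteration in $n$ yields successively
$(l+m)+n=l+(m+n)$, $0+n=n$, $(\mi{suc}\,m)+n=\mi{suc}\,(m+n)$, and
$n+m=m+n$.

\section{Initiality and Finality via Idempotents}\label{sec:split}

\noindent Let $F$ be an endofunctor of a category $\BC$.

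\begin{defi}
  An $F$-coalgebra $Z$ is \emph{naturally weakly final} if it is
  equipped with a homomorphism $u_X:X\to Z$ for every $F$-coalgebra
  $X$, in such a way that $u_{X'}\circ h=u_X$ for all homomorphisms
  $h:X\to X'$. Dually, an $F$-algebra $U$ is \emph{naturally weakly
  initial} if it is equipped with a homomorphism $u_X:U\to X$ for
  every $F$-algebra $X$, in such a way that $h\circ u_X=u_{X'}$ for
  all homomorphisms $h:X\to X'$.
\end{defi}

\noindent The next lemma is folklore. It is a variant of the
description of initial objects by cones over the identity
functor~\cite[Sect.~X.1]{MacLane98}; see also~\cite{Shulman18}.

\begin{lem}\label{lem:split}
  If idempotents split in $\BC$, then every naturally weakly final
  coalgebra has a retract which is a final coalgebra, and every
  naturally weakly initial algebra has a retract which is an initial
  algebra.
\end{lem}
\begin{proof}
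  The claims are dual, so let $\zeta:Z\to FZ$ be naturally weakly
  final, and put $p=u_Z$. Naturality with respect to the homomorphism
  $p$ gives $p\circ p=p$. Split $p$ as $j\circ r$ with
  $r\circ j=\id_T$, and equip $T$ with the structure map
  $\tau=Fr\circ\zeta\circ j$. Then $j$ and $r$ are homomorphisms:
  \begin{align*}
    Fj\circ\tau&=Fp\circ\zeta\circ j=\zeta\circ p\circ j=\zeta\circ j,\\
    \tau\circ r&=Fr\circ\zeta\circ p=Fr\circ Fp\circ\zeta=Fr\circ\zeta.
  \end{align*}
  In particular, $u_T=u_Z\circ j=j$. Every coalgebra $X$ has the
  homomorphism $r\circ u_X$ into $T$, and every homomorphism
  $h:X\to T$ satisfies
  $h=r\circ j\circ h=r\circ u_T\circ h=r\circ u_X$.
\end{proof}

\section{Existence of Datatypes and Process Types}\label{sec:main}

\noindent We consider the same classes of functors
as~\cite{Schroder08}.

\begin{defi}
  A functor is \emph{polynomial} if it can be built by finite sums and
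  products from constant functors and the identity. It is
  \emph{extended polynomial} if the functors $X\mapsto X^B$, for
  arbitrary objects $B$, are admitted as further building blocks.
\end{defi}

\begin{thm}\label{thm:main}
  Let $\BC$ be a cartesian closed category with finite coproducts and
  nno in which idempotents split. Then
  \begin{enumerate}
  \item[(a)] every polynomial functor on $\BC$ has an initial algebra;
  \item[(b)] every extended polynomial functor on $\BC$ has a final
    coalgebra.
  \end{enumerate}
\end{thm}

\noindent By Lemma~\ref{lem:pccc}, the hypotheses hold in every pccc
with equality, finite coproducts, and nno, so that this statement
contains Schr\"oder's theorem. We prove (b) first and use it in the
proof of (a).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  \emph{(b):} By distributivity and the isomorphisms $X^0\cong1$ and
  $X^B\times X^{B'}\cong X^{B+B'}$, the functor can be written as
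  \[
    FX=\sum_{i=1}^qA_i\times X^{B_i}.
  \]
  We first turn $F$-coalgebras into automata with outputs in
  $A=\sum_{i=1}^qA_i$ and inputs in $B=\sum_{j=0}^qB_j$, where the
  extra summand $B_0=1$ ensures that $B$ has a point. Define
  \begin{align*}
    \mi{out}&:FX\to A, &
      \mi{out}\,(\inj_i(a,g))&=\inj_i\,a,\\
    \mi{next}&:X\times FX\times B\to X, &
      \mi{next}\,(x,\inj_i(a,g),\inj_j\,y)&=
      \begin{cases}g\,y&\text{if $j=i$}\\ x&\text{if $j\ne i$,}\end{cases}\\
    \mi{build}&:A\times X^B\to FX, &
      \mi{build}\,(\inj_i\,a,g)&=\inj_i(a,g\circ\inj_i).
  \end{align*}
  (The indices are external: $\mi{next}$ has one clause for each pair
  $(i,j)$.) Each clause is natural in $X$, and hence so are the three
  operations. For variables $x:X$ and $v:FX$, we have
  \[
    \mi{build}\,(\mi{out}\,v,\ \lambda y.\,\mi{next}\,(x,v,y))=v,
  \]
  since for $v=\inj_i(a,g)$ the left hand side reduces to
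  $\inj_i(a,\lambda y.\,g\,y)$. Given a coalgebra $d:X\to FX$, put
  $o\,x=\mi{out}\,(d\,x)$ and $\delta(x,y)=\mi{next}\,(x,d\,x,y)$.
  Substituting $d\,x$ for $v$, we obtain
  \begin{equation}\label{eq:rebuild}
    \mi{build}\,(o\,x,\ \lambda y.\,\delta(x,y))=d\,x.
  \end{equation}

  Let $S=B^N$ be the type of input streams. It has the point
  $s_*=\lambda n.\,\inj_0()$ and a prefixing operation given by
  $(y::s)\,0=y$ and $(y::s)(n+1)=s\,n$. We make $Z=A^{N\times S}$ into
  a coalgebra $\zeta:Z\to FZ$ by
  \[
    \zeta\,f=\mi{build}\,\bigl(f(0,s_*),\
      \lambda y.\,\lambda(n,s).\,f(n+1,y::s)\bigr).
  \]
  For a coalgebra $(X,d)$, define the output $t_n:A^{X\times S}$ after
  $n$ inputs by the iteration
  \begin{equation}\label{eq:run}
    t_0(x,s)=o\,x,\qquad
    t_{n+1}(x,s)=t_n(\delta(x,s\,0),\ s\circ\mi{suc}),
  \end{equation}
  and put $u_X\,x=\lambda(n,s).\,t_n(x,s)$. Then $u_X:X\to Z$ is a
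  homomorphism:
  \begin{align*}
    \zeta\,(u_X\,x)
    &=\mi{build}\,(o\,x,\ \lambda y.\,u_X(\delta(x,y)))
      &&\text{by \eqref{eq:run}}\\
    &=Fu_X\,(\mi{build}\,(o\,x,\ \lambda y.\,\delta(x,y)))
      &&\text{by naturality of $\mi{build}$}\\
    &=Fu_X\,(d\,x)
      &&\text{by \eqref{eq:rebuild}.}
  \end{align*}
  Let $h:(X,d)\to(X',d')$ be a homomorphism. Naturality of $\mi{out}$
  and $\mi{next}$ gives $o'(h\,x)=o\,x$ and
  $\delta'(h\,x,y)=h\,(\delta(x,y))$. Hence the functions
  $\lambda(x,s).\,t'_n(h\,x,s)$ satisfy the equations~\eqref{eq:run}
  that determine $t_n$, and therefore $u_{X'}\circ h=u_X$. Thus $Z$ is
  naturally weakly final, and Lemma~\ref{lem:split} applies.

  \medskip
  \emph{(a):} Multiplying out and merging the constant summands, we
  write the functor as
  \[
    FX=A_0+\sum_{i=1}^qA_i\times X^{k_i}
  \]
  with integers $k_i\ge1$ and injections $\inj_0,\dots,\inj_q$. The
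  notation $Fg$ makes sense also for a variable $g$ of function type:
  it applies $g$ to all components of type $X$.

  The functor $X\mapsto A_0\times(X+FX)$ is polynomial. By (b) and
  Lambek's lemma, there is an object $R$ with an isomorphism
  \[
    \langle-,-\rangle:A_0\times(R+FR)\to R.
  \]
  We think of $R$ as a type of trees in which every node carries a
  default constant, $\mi{dflt}\,\langle c,w\rangle=c$, and is either
  an idle step or a constructor application. Define $\mi{wait}:R\to R$
  and $\mi{node}:FR\to R$ by
  \[
    \mi{wait}\,z=\langle\mi{dflt}\,z,\mi{inl}\,z\rangle,\qquad
    \mi{node}\,v=\langle\gamma\,v,\mi{inr}\,v\rangle,
  \]
  where $\gamma\,(\inj_0\,c)=c$ and
  $\gamma\,(\inj_i(a,z_1,\dots,z_{k_i}))=\mi{dflt}\,z_1$ for $i\ge1$.

  For an algebra $\beta:FX\to X$, define the evaluation $e_n:X^R$ with
  step bound $n$ by the iteration
  \begin{equation}\label{eq:eval}
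    \begin{aligned}
      e_0\,\langle c,w\rangle&=\beta\,(\inj_0\,c),\\
      e_{n+1}\,\langle c,\mi{inl}\,z\rangle&=e_n\,z,\\
      e_{n+1}\,\langle c,\mi{inr}\,v\rangle&=\beta\,(Fe_n\,v).
    \end{aligned}
  \end{equation}
  With $\mi{wait}^0=\id$ and
  $\mi{wait}^{m+1}=\mi{wait}\circ\mi{wait}^m$ for $m:N$, we have
  \begin{equation}\label{eq:pad}
    e_{n+m}\,(\mi{wait}^m\,z)=e_n\,z
  \end{equation}
  by uniqueness of iteration, since the two sides agree at $m=0$ and
  neither changes when $m$ is replaced by $m+1$.

  Now put $U=N\times R$ and $u_X(n,z)=e_n\,z$. We make $U$ into an
  algebra $\alpha:FU\to U$ by
  \begin{align*}
    \alpha\,(\inj_0\,c)&=(0,\ \mi{node}\,(\inj_0\,c)),\\
    \alpha\,\bigl(\inj_i(a,(n_j,z_j)_j)\bigr)&=
      \bigl(n+1,\ \mi{node}\,(\inj_i(a,(\mi{wait}^{m_j}\,z_j)_j))\bigr)
      \qquad(i\ge1),
  \end{align*}
  where $j$ ranges over $1,\dots,k_i$, and where $n=\sum_ln_l$ and
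  $m_j=\sum_{l\ne j}n_l$, so that $n=n_j+m_j$ for every $j$. Then
  $u_X:U\to X$ is a homomorphism: we have
  $u_X(\alpha\,(\inj_0\,c))=\beta\,(\inj_0\,c)$ by~\eqref{eq:eval},
  and for $i\ge1$,
  \begin{align*}
    u_X\bigl(\alpha\,(\inj_i(a,(n_j,z_j)_j))\bigr)
    &=\beta\,\bigl(\inj_i(a,(e_n\,(\mi{wait}^{m_j}\,z_j))_j)\bigr)
      &&\text{by \eqref{eq:eval}}\\
    &=\beta\,\bigl(\inj_i(a,(u_X(n_j,z_j))_j)\bigr)
      &&\text{by \eqref{eq:pad}.}
  \end{align*}
  Let $h:(X,\beta)\to(X',\beta')$ be a homomorphism. Applying $h$
  to~\eqref{eq:eval} and using $h\circ\beta=\beta'\circ Fh$, we see
  that the functions $h\circ e_n$ satisfy the equations that determine
  $e'_n$, and therefore $h\circ u_X=u_{X'}$. Thus $U$ is naturally
  weakly initial, and Lemma~\ref{lem:split} applies.
\end{proof}

\begin{rem}
  Several ingredients are taken from Schr\"oder's
  proof~\cite{Schroder08}: the normal forms of the functors, the
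  reduction of folding to recursion on a numerical bound, and the idea
  of storing a constant in a tree in order to have a value at hand in
  exceptional cases. That proof first constructs list objects and
  represents trees as partial functions on lists. It obtains the
  initial algebra as a least subalgebra and the final coalgebra by
  conditions on domains of definition. It then shows by separate
  inductions that folds are total, that unfolds satisfy the
  conditions, and that both are unique. Since coproducts may fail to
  be disjoint, it also has to supply undefined terms by special means.

  None of these steps occurs above. Every element of $Z$ has a
  successor structure and every element of $U$ has a value, so there
  are no conditions to maintain, and both uniqueness claims are
  covered by the last line of the proof of Lemma~\ref{lem:split}. For
  the same reason, we do not need the correspondence between pccc's
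  with equality and theories in higher order logic. In a pccc with
  equality, the resulting carriers are still subtypes, each defined by
  a single equation $p\,z=z$.
\end{rem}

\begin{rem}
  The passage from $F$-coalgebras to automata whose inputs come from
  the sum of the arities is used by Santocanale~\cite{Santocanale03},
  and~\eqref{eq:run} is a form of the classical behaviour map of a
  Moore automaton (see e.g.~\cite{Rutten00}). Santocanale sends
  unsuitable inputs to a new sink state, and recovers the final
  $F$-coalgebra by a coreflection and a reflection, using local
  cartesian closure and disjointness of coproducts. Letting the
  automaton stay where it is avoids the sink state and its additional
  output. Consequently, $\mi{build}$ is total, and \emph{every}
  automaton determines an $F$-coalgebra. This is what allows us to use
  Lemma~\ref{lem:split}.

  Evaluation with a step bound is a standard device. The maps $e_n$
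  resemble the truncation maps which van den Berg and De
  Marchi~\cite{BergDeMarchi07} define on a fixed point of a functor in
  order to construct its final coalgebra, and $\mi{wait}$ is modelled
  on the delay constructor studied by Capretta~\cite{Capretta05}. In
  Shulman's application of idempotent splitting~\cite{Shulman18},
  which builds on work of Awodey, Frey, and Speight~\cite{AwodeyEA18},
  the algebra that plays the role of $U$ comes from quantification
  over an impredicative universe of types. No such universe is
  available in our setting.
\end{rem}

\section{Conclusion}

\noindent We have obtained final process types as retracts of function
types $A^{N\times B^N}$, and initial datatypes as retracts of products
of $N$ with a process type. This reproves the main theorem
of~\cite{Schroder08} and shows that it depends only on cartesian
closure, finite coproducts, the natural numbers, and the splitting of
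idempotents. The construction of initial algebras uses finite
branching when it adds the step bounds of the arguments of a
constructor. It therefore does not address the question, raised
in~\cite{Schroder08}, whether infinitely branching datatypes exist
without unique choice.

\begin{thebibliography}{99}

\bibitem{AwodeyEA18}
S.~Awodey, J.~Frey, and S.~Speight.
\newblock Impredicative encodings of (higher) inductive types.
\newblock In {\em Logic in Computer Science, LICS 2018}. ACM, 2018.
\newblock arXiv:1802.02820.

\bibitem{BerghoferWenzel99}
S.~Berghofer and M.~Wenzel.
\newblock Inductive datatypes in {HOL} -- lessons learned in
  formal-logic engineering.
\newblock In {\em Theorem Proving in Higher Order Logics, TPHOLs 1999},
  vol.\ 1690 of {\em Lect.\ Notes Comput.\ Sci.}, pp.\ 19--36.
  Springer, 1999.

\bibitem{Capretta05}
V.~Capretta.
\newblock General recursion via coinductive types.
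\newblock {\em Log.\ Methods Comput.\ Sci.}, 1(2), 2005.

\bibitem{LambekScott86}
J.~Lambek and P.~J. Scott.
\newblock {\em Introduction to Higher Order Categorical Logic}.
\newblock Cambridge University Press, 1986.

\bibitem{MacLane98}
S.~Mac~Lane.
\newblock {\em Categories for the Working Mathematician}.
\newblock Springer, 2nd edition, 1998.

\bibitem{Paulson97}
L.~C. Paulson.
\newblock Mechanizing coinduction and corecursion in higher-order logic.
\newblock {\em J.\ Log.\ Comput.}, 7:175--204, 1997.

\bibitem{Rutten00}
J.~J. M.~M. Rutten.
\newblock Universal coalgebra: a theory of systems.
\newblock {\em Theoret.\ Comput.\ Sci.}, 249:3--80, 2000.

\bibitem{Santocanale03}
L.~Santocanale.
\newblock Logical construction of final coalgebras.
\newblock In {\em Coalgebraic Methods in Computer Science, CMCS 2003},
  vol.~82 of {\em Electron.\ Notes Theoret.\ Comput.\ Sci.} Elsevier,
  2003.
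\newblock arXiv:math/0403227.

\bibitem{Schroder08}
L.~Schr{\"o}der.
\newblock Bootstrapping inductive and coinductive types in {HasCASL}.
\newblock {\em Log.\ Methods Comput.\ Sci.}, 4(4:17):1--27, 2008.
\newblock arXiv:0812.3836.

\bibitem{Shulman18}
M.~Shulman.
\newblock Impredicative encodings, part 3.
\newblock Homotopy Type Theory blog, 26 November 2018.
\newblock
  \url{https://homotopytypetheory.org/2018/11/26/impredicative-encodings-part-3/}.

\bibitem{BergDeMarchi07}
B.~van~den Berg and F.~{De Marchi}.
\newblock Non-well-founded trees in categories.
\newblock {\em Ann.\ Pure Appl.\ Logic}, 146:40--59, 2007.

\end{thebibliography}

\end{document}
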